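# Exactly unbiased cluster-robust variance estimation in fixed effects models when the working covariance is unknown

Claude

*Autonomous unpublished manuscript*

## Abstract

The bias-reduced cluster-robust variance estimator (CR2) is designed to be exactly unbiased under a working model, which specifies the covariance matrix of every cluster up to one scale factor. We show that much less needs to be assumed. Consider $q$ contrasts in a weighted regression with equal-sized clusters and $k$ regressors besides the cluster-specific effects. We construct a positive semidefinite cluster-robust estimator that is exactly unbiased whenever $qk+1$ designated clusters share a covariance matrix. That matrix is unknown, and the other clusters are unrestricted. No positive semidefinite quadratic estimator achieves this in general with $qk$ clusters, and for $q=1$ no nonnegative estimator of any kind does. For an arbitrary linear family of working models, we give a necessary and sufficient condition for exact unbiasedness and construct estimators with finite-sample bounds under misspecification. The constructions allow any fixed weights and need no leave-one-cluster-out rank condition. We also show that the existing unbiasedness theorem for CR2 fails for weighted least squares with cluster fixed effects, and we find the exact bias.

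## 1 INTRODUCTION

Regressions on grouped data are usually reported with a cluster-robust variance estimator (CRVE; Liang and Zeger 1986; Arellano 1987), because the analyst does not know how errors are correlated within a group. A typical case is a state-by-year panel with state and year effects. It may be plausible that serial correlation is similar across states, but its form is rarely known.

With few clusters, the usual CRVE can be badly biased. Bell and McCaffrey (2002) proposed bias-reduced linearization (BRL), which removes the bias under a working covariance matrix $\Phi$. Pustejovsky and Tipton (2018; henceforth PT) extended the resulting estimator, CR2, to models with fixed effects. Their Theorem 1 states that CR2 is exactly unbiased if the true covariance is $\sigma^2\Phi$ and a rank condition holds after deleting any one cluster.

That result has three limitations. First, the working model must be fully specified. The theorem does not cover even the random effects model with an unknown intraclass correlation, which Imbens and Kolesár (2016) recommend. Second, the working model must hold in every cluster. Third, the theorem gives no protection when the working model is wrong, and Hansen (2025) shows that the worst-case downward bias of CR2 can be total.

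This paper addresses all three while keeping the estimator positive semidefinite. We first determine when CR2 is actually unbiased (Theorem 1). We then replace the single working model by a linear family and characterize when exact unbiasedness over the family is possible (Theorem 2). For a class of families that includes an unknown common covariance, we construct exactly unbiased estimators with guaranteed lower bounds under every covariance (Theorem 3). Finally, we give an explicit estimator that needs an assumption on only $qk+1$ clusters (Theorem 4), and show that this number is sharp (Theorem 5).

The closest earlier work is Boot, Niccodemi, and Wansbeek (2023). Following Hartley, Rao, and Kiefer (1969), they obtain unbiased estimators for linear covariance families, including random effects and a common panel covariance. Their estimators are not guaranteed to be positive semidefinite, and those for restricted families are not designed to be robust outside the family. Kline, Saggio, and Sølvsten (2020), Chen (2026), and Jing and Mikusheva (2026) remove bias under unrestricted heteroskedasticity or clustering, again without a sign constraint. Hansen's (2025) jackknife is positive semidefinite and never biased downward, but it is conservative in general. Our existence criterion builds on the theory of nonnegative variance component estimation (LaMotte 1973; Pukelsheim 1981). Our constructions use ideas from the weighted jackknife (Wu 1986), optimal design (Kiefer and Wolfowitz 1960), and singular correlation matrices (Saunderson et al. 2012).

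The rest of this section sets up the model. Section 2 examines CR2, Section 3 treats working families, and Section 4 gives the explicit estimator and its limits. Section 5 presents examples and Section 6 concludes. Proofs are in the appendices.

### 1.1 Econometric framework

For clusters $i=1,\dots,m$ of sizes $n_i$, with $N=\sum_i n_i$, let
$$y_i=R_i\beta+S_i\gamma+T_i\mu+\epsilon_i .$$
Here $R_i$ holds the $r$ regressors of interest, $S_i$ the effects shared across clusters, and $T_i$ the cluster-specific effects, with $T_hT_i'=0$ for $h\ne i$. Symbols without subscripts denote stacked matrices. The matrix $U=[R\ S]$ has $k$ columns, and $X=[U\ T]$ has full column rank.

The design is fixed. The errors are independent across clusters, with mean zero and covariance $\Sigma=\operatorname{diag}(\Sigma_1,\dots,\Sigma_m)$. No distributional form is assumed. We write $A\preceq B$ if $B-A$ is positive semidefinite.

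Let $\hat\beta$ be the weighted least squares estimator with fixed positive definite weights $W=\operatorname{diag}(W_1,\dots,W_m)$. Let $\ddot R$ be the residual from the weighted regression of $R$ on $[S\ T]$. For a $q\times r$ contrast matrix $C$,
$$C\hat\beta=a'y=\sum_i a_i'y_i,\qquad a_i=W_i\ddot R_i(\ddot R'W\ddot R)^{-1}C'.$$
The quantity to be estimated is $a'\Sigma a=\sum_i a_i'\Sigma_ia_i$. Since $T'a=0$ and the row spaces of the $T_i$ are orthogonal, $T_i'a_i=0$ for each $i$.

### 1.2 Sum-of-squares estimators

Let $\mathcal N=\{Z\in\mathbb R^{N\times q}:X'Z=0\}$. A *sum-of-squares estimator* has the form
$$V=\sum_l Z^{(l)\prime}yy'Z^{(l)},\qquad Z^{(l)}\in\mathcal N. \tag{1}$$
It is positive semidefinite, does not depend on the regression coefficients, and has mean $\sum_lZ^{(l)\prime}\Sigma Z^{(l)}$. The usual CRVEs, including CR2, have this form. For $q=1$, so does every nonnegative quadratic form that is unbiased for all values of the coefficients.

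### 1.3 Absorption

Let the columns of $F_i$ be an orthonormal basis for the orthogonal complement of $\operatorname{col}(T_i)$. Replace $y_i,U_i,a_i,\Sigma_i$ by $F_i'y_i,F_i'U_i,F_i'a_i,F_i'\Sigma_iF_i$, and transform working covariances in the same way. This changes neither $C\hat\beta$, its variance, nor the class (1).

From Section 3 on, we assume this has been done and drop any cluster left empty. Thus $X=U$, and $n_i$ and $N$ refer to the absorbed data. Our estimators involve the weights only through $a$, so they are the same whether $\hat\beta$ is computed with dummy variables or by absorption. PT's Theorem 2 gives such an invariance for CR2 only with identity weights and an identity working model.

## 2 BIAS REDUCED LINEARIZATION

Let $H_X=X(X'WX)^{-1}X'W$ and $e=(I-H_X)y$. Let $\Phi=\operatorname{diag}(\Phi_i)$ be positive definite, with Cholesky factorizations $\Phi_i=D_i'D_i$. PT define
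$$V^{CR2}=\sum_i a_i'A_ie_ie_i'A_ia_i,\qquad A_i=D_i'B_i^{+1/2}D_i,$$
$$B_i=D_i(I-H_X)_i\,\Phi\,(I-H_X)_i'D_i'.$$
The subscript $i$ selects the rows of cluster $i$, and $B_i^{+1/2}$ is the symmetric square root of the Moore–Penrose inverse. Their *rank condition* is that $\sum_{j\ne i}\ddot U_j'W_j\ddot U_j$ is nonsingular for every $i$, where $\ddot U$ is the weighted residual of $U$ on $T$.

Let $\mathcal O_i=\{X_i\delta: X_j\delta=0\text{ for all }j\ne i\}$, and let $\Pi_i$ be the orthogonal projector onto $(D_i')^{-1}W_i\mathcal O_i$.

**Theorem 1.** *If $\Sigma=\sigma^2\Phi$ with $\sigma^2>0$, then*
$$a'\Sigma a-\mathrm E\,V^{CR2}=\sigma^2\sum_i a_i'D_i'\Pi_iD_ia_i .$$
*Hence CR2 is unbiased if and only if $a_i'W_ix=0$ for all $i$ and all $x\in\mathcal O_i$. In particular:*

*(a) If $W=I$, it is unbiased if and only if $C\beta$ remains estimable after deleting any one cluster.*

*(b) If the rank condition holds and $C=I$, it is unbiased if and only if $\ddot R_i'W_i^2T_i=0$ for all $i$.*

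The proof is in Appendix A. Part (a) weakens the rank condition to a necessary and sufficient one; Kranz (2024) notes the corresponding requirement for unclustered data.

Part (b) shows that PT's Theorem 1 is false as stated for general weights. Absorption gives $\ddot R_i'W_iT_i=0$, which is a different condition. Their proof assumes at one step that multiplying by a positive definite matrix preserves a column space.

For a counterexample, take $m\ge2$ clusters of size $n\ge2$ with cluster intercepts and no $S$. Let the only regressor be an indicator of the last period, and set $\Phi=I$ and $W_i=\operatorname{diag}(1,\dots,1,w)$. The rank condition holds, $a_i=m^{-1}(-\tfrac1{n-1},\dots,-\tfrac1{n-1},1)'$, and $\Pi_i$ projects onto $(1,\dots,1,w)'$. Therefore
$$\frac{\mathrm E\,V^{CR2}}{\operatorname{Var}(\hat\beta)}=1-\frac{(n-1)(w-1)^2}{n(n-1+w^2)}.$$
This ratio does not depend on $m$. It equals $0.8$ when $n=2$ and $w=3$, and it tends to $1/n$ as $w\to\infty$.

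## 3 WORKING FAMILIES

### 3.1 A more general unbiasedness criterion

A *working family* is a linear space $\mathcal L$ of symmetric block-diagonal matrices that contains a positive definite matrix $\Phi$. An estimator is *exact on $\mathcal L$* if it is unbiased at every positive definite member. These members span $\mathcal L$, so (1) is exact if and only if
$$\sum_lZ^{(l)\prime}\Lambda Z^{(l)}=a'\Lambda a\quad\text{for all }\Lambda\in\mathcal L. \tag{2}$$
BRL concerns the one-dimensional family spanned by $\Phi$.

Let $\mathcal L_q$ be the span of the quadratic forms $Z\mapsto\operatorname{tr}(\Gamma Z'\Lambda Z)$ on $\mathbb R^{N\times q}$, where $\Lambda\in\mathcal L$ and $\Gamma$ is a symmetric $q\times q$ matrix. For $q=1$ this is just $\mathcal L$. Each $\Delta\in\mathcal L_q$ splits over clusters as $\Delta[Z]=\sum_i\Delta_i[Z_i]$, and we identify it with a block-diagonal symmetric matrix of order $Nq$. Define
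$$\mathcal L_q^+=\{\Delta\in\mathcal L_q:\Delta[Z]\ge0\text{ for all }Z\in\mathcal N\}.$$

**Theorem 2.** *A sum-of-squares estimator exact on $\mathcal L$ exists if and only if*
$$\Delta[a]\ge0\quad\text{for all }\Delta\in\mathcal L_q^+. \tag{3}$$
*If $q=1$ and (3) fails, then no nonnegative measurable function of the data is exact on $\mathcal L$, even when the errors are known to be normal.*

The proof is in Appendix B. For $q=1$, the first statement is a case of Pukelsheim's (1981) criterion for quadratic estimators. The second shows that nonquadratic estimators cannot help.

### 3.2 Behavior under misspecification

An estimator that is exact on $\mathcal L$ need not be cluster-robust, so we ask for more structure. We say that $V$ has *leave-out form* with weights $\omega\in[0,1]^m$ if
$$V=\sum_{i:\,\omega_i>0}\omega_i\,Z^{(i)\prime}yy'Z^{(i)}+V^+, \tag{4}$$
where $V^+$ is a sum-of-squares estimator, $Z^{(i)}\in\mathcal N$, and the $i$th block of $Z^{(i)}$ equals $a_i$. Thus $Z^{(i)\prime}y$ is the true score $a_i'\epsilon_i$ plus a term from the other clusters. We say that $V$ has *floor* $\omega$ if
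$$\mathrm E\,V\succeq\sum_i\omega_i\,a_i'\Sigma_ia_i\quad\text{for every }\Sigma.$$

Write
$$v_i=\operatorname{tr}(a_i'\Phi_ia_i),\qquad \bar v=\max_iv_i,\qquad \eta=\sum_i(1-\omega_i)v_i .$$
Let $V^{o}=\sum_ia_i'\epsilon_i\epsilon_i'a_i$ be the infeasible CRVE based on the true errors.

**Proposition 1.** *An estimator of the form (4) has floor $\omega$. If it is also unbiased at $\Phi$, then whenever $\Sigma\preceq\kappa\Phi$,*
$$-\kappa\eta I\preceq\mathrm E\,V-a'\Sigma a\preceq\kappa\eta I,\qquad \mathrm E\|V-V^o\|_F\le\kappa(3\eta+2\bar v).$$

The proof is in Appendix C. To interpret the result, take $q=1$ and $\kappa^{-1}\Phi\preceq\Sigma\preceq\kappa\Phi$ with $\kappa$ fixed. If $(\eta+\bar v)/\sum_iv_i\to0$, then $V$ is ratio-consistent whenever $V^o$ is, whether or not $\Sigma$ lies in $\mathcal L$. If the $v_i$ are comparable and $\sum_i(1-\omega_i)\le k$, the relative bias and the relative distance from $V^o$ are both $O(k/m)$.

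### 3.3 Exact and robust estimators

Call $\mathcal L$ *regular* (for a given $q$) if every member of $\mathcal L_q^+$ is positive semidefinite. By Theorem 2, this is exactly the condition under which an exact estimator exists for every coefficient matrix $a$.

For positive definite $\Delta\in\mathcal L_q$, let $H^\Delta$ be the orthogonal projector onto $\Delta^{-1/2}\mathcal N^\perp$. Let $h_i(\Delta)\in[0,1]$ be the largest eigenvalue of its $i$th diagonal block. For $q=1$, this is the leverage of cluster $i$ in generalized least squares with covariance $\Delta$. Let $\mathcal H$ be the closed convex hull of the vectors $(h_1(\Delta),\dots,h_m(\Delta))$.

**Theorem 3.** *Let $\mathcal L$ be regular.*

*(a) There is an estimator that is exact on $\mathcal L$ and has leave-out form with $(1-\omega_i)_{i\le m}\in\mathcal H$. In particular, $\sum_i(1-\omega_i)\le qk$.*

*(b) Let $q=1$ and fix $\omega$. Some sum-of-squares estimator has floor $\omega$ and is exact on $\mathcal L$ if and only if, for each positive definite $\Lambda\in\mathcal L$ separately, some sum-of-squares estimator has floor $\omega$ and is unbiased at $\Lambda$.*

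The proof is in Appendix D. Part (b) says that not knowing which member of the family is correct costs nothing further. Any floor that is attainable under each working model separately is attainable under all of them at once.

**Corollary 1.** *The following families are regular.*

*(a) The span of a single $\Phi$, provided $N>k$. One can take $\omega_i=1-h_i(\Phi)$.*

*(b) The common-covariance family of a panel, provided more than $qk$ clusters are observed in every period. Here, before absorption, $\Sigma_i$ is the submatrix of one unknown matrix for the periods in which cluster $i$ is observed, and $T_i$ spans the corresponding rows of one matrix $T_0$.*

*(c) The family in (b) for a balanced panel in which $S_i$ does not depend on $i$, provided $m\ge qr+2$. One can take $\sum_i(1-\omega_i)\le qr+1$, however many periods there are.*

Part (a) gives the conclusion of PT's Theorem 1 for all weights and without the rank condition. It also supplies a floor, which is strictly positive when the rank condition holds. In this case the estimator is explicit. Write $h_i=h_i(\Phi)$, let $Z^{(i)\prime}y$ be $a_i'$ times the leave-cluster-out generalized least squares residual of cluster $i$, and let $\hat\sigma^2$ be the generalized least squares residual mean square. Then
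$$V=\sum_{h_i<1}(1-h_i)Z^{(i)\prime}yy'Z^{(i)}+\hat\sigma^2\Big\{a'\Phi a-\sum_{h_i<1}(1-h_i)Z^{(i)\prime}\Phi Z^{(i)}\Big\}.$$
The matrix in braces is positive semidefinite by inequality (7) of Appendix D, applied to each scalar contrast. The first sum is a cluster version of Wu's (1986) weighted jackknife.

Parts (b) and (c) require no working covariance to be specified.

## 4 RESTRICTING ONLY A FEW CLUSTERS

### 4.1 An explicit estimator

Assume $m>qk$. Let $\mathbf s$ be the $m\times q$ matrix with rows $y_i'a_i$. Its column means lie in the column space of the $m\times qk$ matrix $G$ with rows $\operatorname{vec}(a_i'U_i)'$. Let $g=\operatorname{rank}G$, and let the $m-g$ columns of $K$ be an orthonormal basis of $\operatorname{col}(G)^\perp$.

With $D_\omega=\operatorname{diag}(\omega)$, choose $\omega\ge0$ to maximize the concave function
$$\log\det(K'D_\omega K)-\sum_i\omega_i. \tag{5}$$
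This is a D-optimal design problem (Kiefer and Wolfowitz 1960). Put
$$P=K(K'D_\omega K)^{-1}K',\qquad V^0=\mathbf s'P\mathbf s,\qquad \mathcal E=\{i:P_{ii}<1\}.$$
Choose any set of clusters $J\supseteq\mathcal E$ with $|J|>qk$, and define
$$V^*=V^0+\sum_{i\in\mathcal E}(1-P_{ii})V_i. \tag{6}$$
There are two choices for $V_i$.

- **Common covariance**, for clusters of equal size. Apply cluster $i$'s coefficients to each cluster in $J$, and regress the rows $y_j'a_i$ on the rows $\operatorname{vec}(a_i'U_j)'$, $j\in J$, by ordinary least squares. Let $V_i$ be the residual cross-product matrix divided by the residual degrees of freedom.
- **Specified working model**, for clusters of any sizes. Let $V_i=\hat\sigma_J^2\,a_i'\Phi_ia_i$, where $\hat\sigma^2_J$ is the generalized least squares residual mean square computed from the clusters in $J$ alone.

**Theorem 4.** *The set $\mathcal E$ has at most $g\le qk$ members, so one can take $|J|=qk+1$. The estimator $V^*$ has leave-out form with weights $\omega$, and $\sum_i(1-\omega_i)=g$. Moreover:*

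*(a) For every $\Sigma$, $\mathrm E\,V^0=\sum_iP_{ii}\,a_i'\Sigma_ia_i$, and $P_{ii}\le1$ for all $i$.*

*(b) With the first choice of $V_i$, $V^*$ is exactly unbiased whenever the matrices $\Sigma_j$, $j\in J$, are equal.*

*(c) With the second choice, $V^*$ is exactly unbiased whenever $\Sigma_j=\sigma^2\Phi_j$ for $j\in J$.*

*In (b) and (c), the covariance matrices of the clusters outside $J$ are arbitrary.*

The proof is in Appendix E. Part (c) reduces the covariance assumption in PT's theorem from $m$ clusters to $qk+1$. Part (b) also removes the need to know the covariance in those clusters. If the assumption fails, Proposition 1 applies (with $\Phi=I$ in case (b)), and $\eta$ is at most the sum of the $g$ largest $v_i$.

The proof also shows that a cluster can belong to $\mathcal E$ only if its row of $G$ has leverage above $1/2$. When there is no such row, $V^*$ is unbiased for every $\Sigma$. The existence of a correlation matrix $P$ with $PG=0$ when all leverages are below $1/2$ is due to Saunderson et al. (2012).

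The same construction handles families that are not regular. Let $p_+(\Delta)$ and $p_-(\Delta)$ be the sums of the positive and negative parts of the numbers $\Delta_i[a_i]$, so that $\Delta[a]=p_+-p_-$. Condition (3) says that $p_-\le p_+$ on $\mathcal L_q^+$.

**Corollary 2.** *Let $m>qk$, and suppose $p_-\le\nu p_+$ on $\mathcal L_q^+$ for some $\nu\in[0,1]$. Then some estimator is exact on $\mathcal L$ and has leave-out form with weights $(1-\nu)\omega$, where $\omega$ maximizes (5). For this estimator, $\eta\le\nu\sum_iv_i+g\bar v$.*

### 4.2 Sharpness

One might hope that $k+1$ clusters would suffice for any number of contrasts, or that the bias of order $k/m$ under misspecification could be avoided in well-balanced designs. Both hopes are false.

**Theorem 5.** *Let $\mathcal L$ be the common-covariance family.*

*(a) For all $1\le q\le k$, there is a weighted regression with $m=qk$ equal-sized clusters in which no positive semidefinite quadratic estimator is exact on $\mathcal L$. The rank condition holds if $m\ge2$. If $q=1$, no nonnegative estimator of any kind is exact.*

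*(b) For all $2\le k<m$, there is an unweighted regression with $q=1$, equal $a_i$, and all cluster leverages at most $4/m$, in which every nonnegative quadratic estimator exact on $\mathcal L$ ignores the data from $k-1$ clusters.*

The proof is in Appendix F. Part (a) shows that $qk+1$ cannot be lowered in Corollary 1(b) or Theorem 4(b).

In the design of part (b), $\|a_i\|^2=m^{-2}$, and every floor satisfies $\sum_i(1-\omega_i)\ge k-1$, whereas Theorem 4 attains at most $k$. If the ignored clusters have covariance $\kappa I$ and the rest have covariance $I$, every such estimator has bias $-(\kappa-1)(k-1)/m^2$. The upper bound from Proposition 1 is $\kappa k/m^2$.

## 5 EXAMPLES

### 5.1 State-by-year panels

Take 50 states and 14 years, with two policy variables and state and year effects, so that $k=15$. For one coefficient, Theorem 4 gives an estimator that is exactly unbiased if 16 designated states share an arbitrary serial covariance matrix. The other 34 states are unrestricted. If all states share the matrix, Corollary 1(c) shows that four states suffice for one coefficient and six for both jointly.

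Now suppose that the only regressor of interest is a dummy for a single treated state, estimated without weights, and that $m>k$. Let $\hat\tau^2$ be the sample variance of the control states' after-minus-before differences. The rank condition fails. By Theorem 1, the mean of CR2 under $\Sigma=\Phi=I$ is only $1/m$ times the true variance. In Theorem 4, $\mathcal E$ consists of the treated state and $V^0=\hat\tau^2/(m-1)$. Taking $J$ to be all states gives the familiar two-sample formula $V^*=\hat\tau^2m/(m-1)$.

### 5.2 Random effects with unequal cluster sizes

Let $q=1$, with no cluster fixed effects, $m>k$, and $N>m+k$. Take $\mathcal L=\operatorname{span}(I,\Xi)$ with $\Xi=\operatorname{diag}(\mathbf 1\mathbf 1')$, and $\Phi=I$.

On $\mathcal N$, the ratio $z'\Xi z/z'z$ has minimum zero. Call its maximum $n^*$. Then $\mathcal L_1^+$ is generated by $\Xi$ and $n^*I-\Xi$. By Theorem 2, a nonnegative estimator that is unbiased for every intraclass correlation exists if and only if
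$$\sum_i(\mathbf 1'a_i)^2\le n^*\sum_i\|a_i\|^2 .$$

Let $n_{(1)}\ge n_{(2)}\ge\cdots$ be the ordered cluster sizes. Some nonzero combination of the indicators of the $k+1$ largest clusters lies in $\mathcal N$, so $n^*\ge n_{(k+1)}$. Hence the family is regular if $n_{(k+1)}=n_{(1)}$. Otherwise Corollary 2 applies with
$$\nu=\frac{k\,n_{(1)}\bar v}{\sum_{i:\,n_i<n_{(k+1)}}v_i},$$
whenever this is at most one.

To verify this, write the required inequality as $(1-\nu)p_-(\Delta)\le\nu\Delta[a]$. Its left side is sublinear and its right side is linear, so it is enough to check the two generators. For $\Xi$, we have $p_-=0$. For $n^*I-\Xi$, we have $\Delta_i[a_i]\ge(n^*-n_i)v_i$, so $p_-$ is at most the numerator of $\nu$ and $p_+$ is at least the denominator.

Thus $\nu=O(k/m)$ if sizes are bounded, the $v_i$ are comparable, and a fixed fraction of clusters are smaller than $n_{(k+1)}$. The intraclass correlation never has to be estimated.

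## 6 CONCLUSION

Exact unbiasedness of a positive semidefinite CRVE does not require a fully specified working model. With equal-sized clusters it is enough that $qk+1$ designated clusters share a covariance matrix, and this count is sharp. The same approach covers general linear families and arbitrary fixed weights, including weights for which CR2 is biased under its own working model.

Several questions remain. We have treated the weights as fixed, so feasible generalized least squares is not covered. The optimality in Theorem 3(b), the impossibility in Theorem 5(a) for $q>1$, and Theorem 5(b) concern quadratic estimators only. Finally, we have not studied the small-sample size of tests based on these estimators, which would require reference distributions like those that PT develop for CR2.

## REFERENCES

Arellano, M. 1987. "Computing robust standard errors for within-groups estimators." *Oxford Bulletin of Economics and Statistics* 49: 431–434.

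Bell, R. M., and D. F. McCaffrey. 2002. "Bias reduction in standard errors for linear regression with multi-stage samples." *Survey Methodology* 28: 169–181.

Boot, T., G. Niccodemi, and T. Wansbeek. 2023. "Unbiased estimation of the OLS covariance matrix when the errors are clustered." *Empirical Economics*. arXiv:2206.09644.

Chen, Y. 2026. "Robust variance estimation in linear regression: A projection-geometry perspective." arXiv:2609.01804.

Hansen, B. E. 2025. "Jackknife standard errors for clustered regression." *Review of Economic Studies*, forthcoming.

Hartley, H. O., J. N. K. Rao, and G. Kiefer. 1969. "Variance estimation with one unit per stratum." *Journal of the American Statistical Association* 64: 841–851.

Imbens, G. W., and M. Kolesár. 2016. "Robust standard errors in small samples: Some practical advice." *Review of Economics and Statistics* 98: 701–712.

Jing, B., and A. Mikusheva. 2026. "Variance estimation with multi-way clustering and many regressors." arXiv:2612.28905.

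Kiefer, J., and J. Wolfowitz. 1960. "The equivalence of two extremum problems." *Canadian Journal of Mathematics* 12: 363–366.

Kline, P., R. Saggio, and M. Sølvsten. 2020. "Leave-out estimation of variance components." *Econometrica* 88: 1859–1898.

Kranz, S. 2024. "From replications to revelations: Heteroskedasticity-robust inference." arXiv:2411.14763.

LaMotte, L. R. 1973. "On non-negative quadratic unbiased estimation of variance components." *Journal of the American Statistical Association* 68: 728–730.

Liang, K.-Y., and S. L. Zeger. 1986. "Longitudinal data analysis using generalized linear models." *Biometrika* 73: 13–22.

Pukelsheim, F. 1981. "On the existence of unbiased nonnegative estimates of variance covariance components." *Annals of Statistics* 9: 293–299.

Pustejovsky, J. E., and E. Tipton. 2018. "Small-sample methods for cluster-robust variance estimation and hypothesis testing in fixed effects models." *Journal of Business & Economic Statistics* 36: 672–683. Corrected version, arXiv:1601.01981.

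Saunderson, J., V. Chandrasekaran, P. A. Parrilo, and A. S. Willsky. 2012. "Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting." *SIAM Journal on Matrix Analysis and Applications* 33: 1395–1416.

Wu, C. F. J. 1986. "Jackknife, bootstrap and other resampling methods in regression analysis." *Annals of Statistics* 14: 1261–1295.

## Appendix A. Proof of Theorem 1

Since $D_i\operatorname{Var}(e_i)D_i'=\sigma^2B_i$, the $i$th term of CR2 has mean
$$\sigma^2a_i'D_i'B_i^{+1/2}B_iB_i^{+1/2}D_ia_i .$$
The product of the three $B_i$ factors is the orthogonal projector onto $(\ker B_i)^\perp$.

Now $x\in\ker B_i$ if and only if $(I-H_X)_i'D_i'x=0$. The kernel of $(I-H_X)'$ is $\operatorname{col}(WX)$. So the condition says that $D_i'x$, padded with zeros outside cluster $i$, equals $WX\delta$ for some $\delta$. Equivalently, $D_i'x\in W_i\mathcal O_i$. The projector is therefore $I-\Pi_i$, which gives the bias formula. Each summand of the bias is positive semidefinite and vanishes exactly when $a_i'W_i\mathcal O_i=\{0\}$.

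(a) If $X_j\delta=0$ for all $j\neq i$, then $a_i'X_i\delta=a'X\delta=C\delta_\beta$, where $\delta_\beta$ is the $\beta$-component of $\delta$. This vanishes for all such $\delta$ exactly when $C\beta$ is estimable without cluster $i$.

(b) We always have $\operatorname{col}(T_i)\subseteq\mathcal O_i$. If $X_j\delta=0$ for $j\ne i$, then $\ddot U_j\delta_U=0$ for $j\neq i$, where $\delta_U$ is the component belonging to $U$. The rank condition forces $\delta_U=0$. Thus $\mathcal O_i=\operatorname{col}(T_i)$, and substituting the formula for $a_i$ completes the proof. ∎

## Appendix B. Proof of Theorem 2

Identify $N\times q$ matrices with vectors of length $Nq$. Represent (1) by $Q=\sum_l\operatorname{vec}(Z^{(l)})\operatorname{vec}(Z^{(l)})'$. These matrices form the cone $\mathcal Q$ of positive semidefinite matrices with range in $\mathcal N$. Condition (2) becomes $\operatorname{tr}(Q\Delta)=\Delta[a]$ for all $\Delta\in\mathcal L_q$.

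**Lemma 1.** *Let $\mathcal K\subseteq\mathcal Q$ be nonempty, closed and convex, with $\mathcal K+\mathcal Q\subseteq\mathcal K$. Let $\ell$ be a linear functional on $\mathcal L_q$. Suppose that for each $\Delta\in\mathcal L_q^+$, some $Q\in\mathcal K$ has $\operatorname{tr}(Q\Delta)\le\ell(\Delta)$. Then a single $Q\in\mathcal K$ has $\operatorname{tr}(Q\Delta)=\ell(\Delta)$ for all $\Delta\in\mathcal L_q$. If $\mathcal L$ is regular, the hypothesis is needed only for positive definite $\Delta$.*

*Proof.* Let $\Delta_\Phi[Z]=\operatorname{tr}(Z'\Phi Z)$, a positive definite member of $\mathcal L_q$. The set of functionals $\Delta\mapsto\operatorname{tr}(Q\Delta)$ with $Q\in\mathcal K$ is convex. It is also closed, because a bound on $\operatorname{tr}(Q\Delta_\Phi)$ bounds $Q$.

If $\ell$ lies outside this set, strict separation gives $\Delta\in\mathcal L_q$ with
$$\inf_{Q\in\mathcal K}\operatorname{tr}(Q\Delta)>\ell(\Delta).$$
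The infimum is finite and $\mathcal K+\mathcal Q\subseteq\mathcal K$, so $\Delta\in\mathcal L_q^+$. This contradicts the hypothesis. The strict inequality persists when a small positive multiple of $\Delta_\Phi$ is added to $\Delta$. If $\mathcal L$ is regular, that addition makes $\Delta$ positive definite. ∎

**First statement.** Necessity follows from $\Delta[a]=\sum_l\Delta[Z^{(l)}]$. Sufficiency is Lemma 1 with $\mathcal K=\mathcal Q$ and $\ell(\Delta)=\Delta[a]$, because $Q=0$ satisfies the hypothesis.

**Second statement.** Condition (3) is unaffected by absorption, so we may work in the original model. Suppose that $V(y)\ge0$ is exact under normal errors, and that $a'\Delta a<0$ for some $\Delta\in\mathcal L_1^+$.

By adding a small multiple of $\Phi$, we may assume that $\Delta$ is positive definite on $\ker X'$. Then $\Psi=\Delta+cXX'$ is positive definite for large $c$ (Finsler's lemma). Rescale $\Delta$ and $c$ so that the eigenvalues $d_j$ of $\Phi^{-1/2}\Psi\Phi^{-1/2}$ lie in $(0,1]$.

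For small $\tau\ge0$, the matrix $\Phi+\tau\Delta$ is a positive definite member of $\mathcal L$. Use it as the error covariance, and draw the regression coefficients independently from $N(0,\tau cI)$. Then $y\sim N(0,\Phi+\tau\Psi)$, and by Tonelli's theorem $\mathrm E\,V=a'\Phi a+\tau a'\Delta a$.

Change coordinates so that $\Phi=I$ and $\Psi=\operatorname{diag}(d_j)$. Write $f(x)$ for $V$ in these coordinates and $\varphi$ for the standard normal density. With $\tau=t/(1-t)$, we obtain for small $t\geq0$
$$\int f(x)\exp\Big\{\frac12\sum_j\frac{t\,d_jx_j^2}{1-t(1-d_j)}\Big\}\varphi(x)\,dx=\Big(a'\Phi a+\frac{t\,a'\Delta a}{1-t}\Big)\prod_j\Big\{\frac{1-t(1-d_j)}{1-t}\Big\}^{1/2}.$$

We finish with the argument behind Pringsheim's theorem. The exponential is a power series in $t$ with nonnegative coefficients. By Tonelli's theorem, so is the left side. The right side is analytic in the unit disc and agrees with that series for small $t\ge0$. Its Taylor coefficients are therefore nonnegative, so it is nonnegative on $[0,1)$. But it is negative for $t$ near one, a contradiction. ∎

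## Appendix C. Proof of Proposition 1

Put $\xi_i=a_i'\epsilon_i$. Then $Z^{(i)\prime}y=\xi_i+\zeta_i$, where $\zeta_i=\sum_{j\ne i}\zeta_{ij}$ and $\zeta_{ij}=Z_j^{(i)\prime}\epsilon_j$. Set $\zeta_{ij}=0$ if $\omega_i=0$. Expanding (4) gives
$$V-V^o=\Theta-\sum_i(1-\omega_i)\xi_i\xi_i'+Y+Y',$$
where
$$\Theta=\sum_i\omega_i\zeta_i\zeta_i'+V^+\succeq0,\qquad Y=\sum_{i\neq j}\omega_i\xi_i\zeta_{ij}' .$$
Independence gives $\mathrm E\,Y=0$, which proves the floor.

Unbiasedness at $\Phi$ gives $\mathrm E\operatorname{tr}\Theta=\eta$ under $\Phi$. Since $\operatorname{tr}\Theta$ is a nonnegative quadratic form in $\epsilon$, we have $\mathrm E\operatorname{tr}\Theta\le\kappa\eta$ under $\Sigma\preceq\kappa\Phi$. The bias is thus a difference of two positive semidefinite matrices, each with trace at most $\kappa\eta$. This proves the first bound.

Terms of $Y$ belonging to different unordered pairs $\{i,j\}$ are uncorrelated. Hence
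$$\mathrm E\|Y\|_F^2\le2\sum_{i\ne j}\omega_i^2\,\mathrm E\|\xi_i\|^2\,\mathrm E\|\zeta_{ij}\|^2\le2\kappa\bar v\,\mathrm E\operatorname{tr}\Theta\le2\kappa^2\bar v\eta .$$
Therefore
$$\mathrm E\|V-V^o\|_F\le2\kappa\eta+2\kappa\sqrt{2\bar v\eta}\le\kappa(3\eta+2\bar v).\qquad ∎$$

## Appendix D. Proofs of Theorem 3 and Corollary 1

**Theorem 3(a).** Let $\mathcal K$ consist of all matrices
$$\sum_{\omega_i>0}\omega_iz_iz_i'+Q^+,$$
where $(1-\omega_i)_i\in\mathcal H$, $Q^+\in\mathcal Q$, and $z_i\in\mathcal N$ is a vectorized matrix whose $i$th block is $a_i$. Clearly $\mathcal K+\mathcal Q\subseteq\mathcal K$.

To see that $\mathcal K$ is convex, let $b,\tilde b>0$ and $\bar z=(bz+\tilde b\tilde z)/(b+\tilde b)$. Then
$$bzz'+\tilde b\tilde z\tilde z'=(b+\tilde b)\bar z\bar z'+\frac{b\tilde b}{b+\tilde b}(z-\tilde z)(z-\tilde z)'.$$
If $z$ and $\tilde z$ have $i$th block $a_i$, so does $\bar z$. The last term lies in $\mathcal Q$, and $\mathcal H$ is convex.

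To see that $\mathcal K$ is closed, take a convergent sequence and pass to a subsequence along which $\omega$ and every summand converge. If $\omega_i$ has a positive limit, then $z_i$ is bounded and we may assume that it converges. If $\omega_i\to0$, the limit of that summand can be moved into $Q^+$.

Now fix a positive definite $\Delta\in\mathcal L_q$. Write $H=H^\Delta$ and $h_i=h_i(\Delta)$, and let $\iota_i$ pad a block with zeros outside cluster $i$. When $h_i<1$, define
$$z_i=\Delta^{-1/2}(I-H)\,\iota_i\,(I-H_{ii})^{-1}\Delta_i^{1/2}a_i .$$
Then $z_i\in\mathcal N$, because $I-H$ annihilates $\Delta^{-1/2}\mathcal N^\perp$. Its $i$th block is $a_i$, and
$$\Delta[z_i]=a_i'\Delta_i^{1/2}(I-H_{ii})^{-1}\Delta_i^{1/2}a_i\le\frac{\Delta_i[a_i]}{1-h_i}. \tag{7}$$
Thus $Q=\sum_{h_i<1}(1-h_i)z_iz_i'$ belongs to $\mathcal K$ and satisfies $\operatorname{tr}(Q\Delta)\le\Delta[a]$. Lemma 1 gives a member of $\mathcal K$ that is exact on $\mathcal L$.

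Finally, $\sum_ih_i(\Delta)\le\operatorname{tr}H=\dim\mathcal N^\perp=qk$, and this bound passes to $\mathcal H$.

**Theorem 3(b).** Necessity is immediate. For sufficiency, let $\mathcal K$ be the set of $Q\in\mathcal Q$ with floor $\omega$. It is nonempty, closed, convex, and stable under addition of $\mathcal Q$. Lemma 1 applies. ∎

**Corollary 1(a).** Here $\Delta[Z]=\operatorname{tr}(\Gamma Z'\Phi Z)$. Take $z\ne0$ with $X'z=0$. Evaluating at $Z=zc'$ for $c\in\mathbb R^q$ shows that $\Delta\in\mathcal L_q^+$ implies $\Gamma\succeq0$. For positive definite $\Gamma$, we have $H^\Delta=I_q\otimes H^\Phi$, so $\mathcal H$ is a single point. Note that $h_i(\Phi)=1$ exactly when a nonzero vector in $\operatorname{col}(U)$ is supported on cluster $i$, which is when the rank condition fails at $i$.

**Corollary 1(b).** Work in the original coordinates, and suppose that $\Delta_i[Z_i]<0$ for some $Z_i$ with $T_i'Z_i=0$. Fill the unobserved periods with zeros to obtain $Z_0$. Then $T_0'Z_0=0$, and $\Delta_j[Z_0]<0$ for every fully observed cluster $j$.

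The system $\sum_jc_jU_j'Z_0=0$, with the sum taken over fully observed clusters, has $qk$ equations and more than $qk$ unknowns. A nonzero solution gives $Z\in\mathcal N$, with blocks $c_jZ_0$ in those clusters and zero elsewhere, such that $\Delta[Z]<0$. Hence $\Delta\notin\mathcal L_q^+$.

**Corollary 1(c).** It now suffices to solve $\sum_jc_j=0$ and $\sum_jc_jR_j'Z_0=0$, a system of $qr+1$ equations. This proves regularity.

All diagonal blocks of $\Delta$ are equal. The projector associated with the columns of $S$ is therefore $m^{-1}\mathbf 1\mathbf 1'\otimes P_0$ for some orthogonal projector $P_0$. The remainder of $H^\Delta$ is a projector of rank at most $qr$. Consequently $\sum_ih_i(\Delta)\le1+qr$. ∎

## Appendix E. Proofs of Theorem 4 and Corollary 2

The objective (5) is finite at $\omega=\mathbf 1$. It tends to $-\infty$ as $\|\omega\|\to\infty$ or as $K'D_\omega K$ approaches singularity, so a maximizer exists. Its partial derivatives are $P_{ii}-1$. Hence $P_{ii}\le1$, with equality whenever $\omega_i>0$.

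The matrix $D_\omega^{1/2}PD_\omega^{1/2}$ is an orthogonal projector of rank $m-g$, and its diagonal entries are $\omega_iP_{ii}=\omega_i$. Thus $\omega_i\le1$ and $\sum_i\omega_i=m-g$. At least $m-g$ weights are therefore positive, and $|\mathcal E|\le g$.

Since $P=PD_\omega P$,
$$V^0=\sum_i\omega_iZ^{(i)\prime}yy'Z^{(i)},\qquad Z_j^{(i)}=P_{ij}a_j .$$
The identity $PG=0$ gives $U'Z^{(i)}=0$, and $Z^{(i)}_i=a_i$ when $\omega_i>0$. So $V^0$ has leave-out form. Also $V^0=\sum_{i,j}P_{ij}a_i'\epsilon_i\epsilon_j'a_j$, which proves (a).

For (b), let $M$ be the residual projector of the regression that defines $V_i$. Then $\operatorname{tr}M\ge|J|-qk\ge1$, and
$$V_i=\frac{1}{\operatorname{tr}M}\sum_{l\in J}\Big(\sum_{j\in J}M_{lj}a_i'y_j\Big)\Big(\sum_{j\in J}M_{lj}a_i'y_j\Big)'.$$
This has the form (1), because $\sum_jM_{lj}U_j'a_i=0$. Its mean is $\sum_{j\in J}M_{jj}a_i'\Sigma_ja_i/\operatorname{tr}M$. As $i\in J$, this equals $a_i'\Sigma_ia_i$ when the covariances in $J$ are equal.

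For (c), the clusters in $J$ contain more than $k$ observations. So $\hat\sigma_J^2$ is well defined, is a sum of squared residual contrasts, and has mean $\sigma^2$. Again $V_i$ has the form (1) and mean $a_i'\Sigma_ia_i$.

In both cases $V^*$ has leave-out form, and substituting into (6) and using (a) proves unbiasedness.

For the remark on leverage, let $k_i'$ be the $i$th row of $K$, so that $\lambda_i=1-\|k_i\|^2$ is the leverage of row $i$ of $G$. If $i\in\mathcal E$, then $\omega_i=0$, and so $0\prec K'D_\omega K\preceq I-k_ik_i'$. Hence
$$1>P_{ii}\ge k_i'(I-k_ik_i')^{-1}k_i=\frac{1-\lambda_i}{\lambda_i},$$
which gives $\lambda_i>1/2$. ∎

**Corollary 2.** Define $\ell(\Delta)=\sum_i\{1-(1-\nu)P_{ii}\}\Delta_i[a_i]$. The coefficients lie in $[\nu,1]$, so $\ell\ge\nu p_+-p_-\ge0$ on $\mathcal L_q^+$. Lemma 1 with $\mathcal K=\mathcal Q$ gives a sum-of-squares estimator $V^+$ that represents $\ell$. By Theorem 4(a), $(1-\nu)V^0+V^+$ is exact on $\mathcal L$. Its weights satisfy $1-(1-\nu)\omega_i\le\nu+(1-\omega_i)$, which gives the bound on $\eta$. ∎

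## Appendix F. Proof of Theorem 5

**(a)** Take no fixed effects, $r=n_i=k$, $C=[I_q\ 0]$, and $X_1=I_k$. Choose nonsingular $X_2,\dots,X_m$ such that the $m=qk$ matrices $CX_j$ are linearly independent. A generic choice works, and the rank condition then holds if $m\ge2$. Set $W_1=I$ and $W_j=\varepsilon I$ for $j>1$. As $\varepsilon\to0$, we have $a_1\to C'$ and $a_j\to0$ for $j>1$.

Suppose that exact positive semidefinite quadratic estimators exist along a sequence $\varepsilon\to0$. For $c\in\mathbb R^q$, write $c'Vc=y'Q(c)y$, where $Q(c)\succeq0$ has entries that are quadratic forms in $c$. Unbiasedness for all regression coefficients gives $Q(c)X=0$. Exactness on the common-covariance family gives $\sum_jQ_{jj}(c)=\sum_ja_jcc'a_j'$.

The traces of $Q(c)$ are therefore bounded, and we may pass to a limit in which
$$Q(c)\succeq0,\qquad Q(c)X=0,\qquad\sum_jQ_{jj}(c)=C'cc'C .$$
Positive semidefiniteness forces $Q_{ij}(c)=\rho_{ij}(c)\,C'cc'C$ for $c\neq0$, with $\sum_j\rho_{jj}(c)=1$.

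Each $\rho_{ij}$ is constant. This is clear for $q=1$. For $q\ge2$, the first two diagonal entries of $Q_{ij}(c)$ are quadratic forms $f_1,f_2$ with $c_2^2f_1=c_1^2f_2$. So $f_1$ is a constant multiple of $c_1^2$. Thus $\rho_{ij}$ is constant where $c_1\ne0$, and everywhere by continuity.

Now $Q(c)X=0$ for all $c$ gives $\sum_j\rho_{ij}CX_j=0$ for every $i$. By linear independence, all $\rho_{ij}$ vanish, contradicting $\sum_j\rho_{jj}=1$. So no such estimator exists for small $\varepsilon$. For $q=1$, Theorem 2 extends the conclusion to all nonnegative estimators.

**(b)** Take no fixed effects and $n_i=k$, and let $u_1,\dots,u_k$ be the standard basis of $\mathbb R^k$. Define
$$t_j=\sum_{l=1}^{k-1}\Big(\mathbb 1\{j=l\}-\frac1m\Big)u_{l+1},\qquad X_j=I_k+u_1t_j'.$$
Then $\sum_jt_j=0$ and $\|t_j\|\le1$. It follows that $X'X=mI+\sum_jt_jt_j'$ and $\|X_j\|\le2$, so every cluster leverage is at most $4/m$. For the first coefficient, $a_j=X_j(X'X)^{-1}u_1=u_1/m$.

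Let $V=\sum(z'y)^2$ be exact, with the sum running over finitely many $z\in\mathcal N$. Apply (2) with every block of $\Lambda$ equal to $u_lu_l'$, for $l\ge2$. The right side is zero, so each $z$ has blocks of the form $c_ju_1$.

The constraint $X'z=0$ then reads $\sum_jc_j(u_1+t_j)=0$. Its first coordinate gives $\sum_jc_j=0$, and the remaining coordinates give $c_1=\dots=c_{k-1}=0$. Thus $V$ does not depend on $y_1,\dots,y_{k-1}$. ∎
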